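\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\MR}{\mathit{MR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
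\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Maximal Regularity for Damped Wave Equations\\ with Forms of Unbounded Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximal regularity in a Hilbert space $H$ for the equation
\[
\ddot u(t)+\B(t)\dot u(t)+\A(t)u(t)=f(t),
\]
where $\A(t)$ and $\B(t)$ come from sesquilinear forms with a common domain. For symmetric coercive damping we show that finite $p$-variation in time is sufficient for every $p<2$. More precisely, increments bounded by $\omega(\sigma(t)-\sigma(s))$, with a concave modulus $\omega$ and an arbitrary non-decreasing function $\sigma$, guarantee maximal regularity if and only if $\int_0^1\omega(r)r^{-3/2}\d r<\infty$. The regularity of $\A$ is needed only for each orbit $\A(.)x$ separately. We also prove that $H^{1/2}$-regularity in time alone is not sufficient, even for symmetric forms and first order equations. This answers a question of Arendt, Dier and Fackler. Applications concern Robin boundary conditions and elliptic operators with complex coefficients.
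\end{abstract}

\section{Introduction}

This paper is concerned with the time regularity needed in a theorem of Dier and Ouhabaz \cite{DO} on damped wave equations. Let $V$ be a Hilbert space which is densely and continuously embedded in a Hilbert space $H$. Let
\[
\fra,\frb\colon[0,T]\times V\times V\to\C
\]
be uniformly bounded sesquilinear forms, measurable in $t$, with associated operators $\A(t),\B(t)\in\L(V,V')$, and let $\frb$ be coercive. The problem
\begin{equation}\label{eq:P}
\left\{\begin{aligned}
&\ddot u(t)+\B(t)\dot u(t)+\A(t)u(t)=f(t)\quad t\text{-a.e.}\\
&u(0)=u_0,\ \dot u(0)=u_1
\end{aligned}\right.
\end{equation}
has \emph{maximal regularity in $H$} if for all $u_0,u_1\in V$ and $f\in L^2(0,T;H)$ it has a unique solution in
\[
\MR(V,V,H):=H^1(0,T;V)\cap H^2(0,T;H).
\]
By \cite[Theorem 4.1]{DO}, this is the case if, up to lower order terms, both forms are symmetric, coercive and piecewise Lipschitz in time. Achache \cite{Ac1,Ac2} allowed general operators $\A(t)\in\L(V,V')$ and fractional regularity in time, down to piecewise $H^{1/2}$.

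More is known for the first order equation $\dot v+\B(t)v=f$, which corresponds to $\fra=0$. There are two groups of results. The first requires about half a derivative in time. It includes H\"older continuity of order greater than $1/2$ (Ouhabaz and Spina \cite{OS}), a Dini condition (Haak and Ouhabaz \cite{HO}), Sobolev regularity of order greater than $1/2$ (Dier and Zacher \cite{DZ}), and a scale invariant condition for divergence form operators (Auscher and Egert \cite{AE}). Achache and Ouhabaz \cite{AO} reached piecewise $H^{1/2}$ under the square root property and an additional integral condition. H\"older continuity of order $1/2$ is insufficient, as shown by Fackler \cite{Fa1} and, for differential operators, by Niebel \cite{Ni}. The second group permits infinitely many jumps but requires bounded variation. This is due to Dier \cite{Di} for symmetric forms and to Fackler \cite{Fa2} for a class which includes non-symmetric elliptic operators.

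We prove three main results. The first (Theorem \ref{thm:main}) gives maximal regularity for \eqref{eq:P} when the time dependence belongs to the atomic space $U^2$. In particular, for symmetric $\frb$ it is enough that $F=\B$ and each of the functions $F=\A(.)x$, $x\in V$, satisfy an estimate
\begin{equation}\label{eq:clock}
\norm{F(t)-F(s)}\le\omega\big(\sigma(t)-\sigma(s)\big)\qquad(s\le t),
\end{equation}
where $\sigma$ and $\omega\ge 0$ are non-decreasing and
\begin{equation}\label{eq:dini}
\int_0^1\frac{\omega(r)}{r^{3/2}}\d r<\infty .
\end{equation}
The function $\sigma$ may be singular or discontinuous. The case $\omega(r)=r$ is bounded variation, and the case $\sigma(t)=t$ is the condition of \cite{HO}. The case $\omega(r)=r^{1/p}$, $1<p<2$, is finite $p$-variation. Such forms may have unbounded variation and infinitely many jumps on every interval, so they belong to neither of the two groups. To our knowledge the result is new also for $\fra=0$. Theorem \ref{thm:main} applies to certain non-symmetric damping forms as well, and it includes the $H^{1/2}$ class of \cite{AO} as an alternative hypothesis.

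The second result (Theorem \ref{thm:sharp}) shows that \eqref{eq:dini} is necessary. For every concave modulus which violates it there is a counterexample, in which either one of the two forms may be taken autonomous.

The third result (Theorem \ref{thm:half}) is a symmetric, norm continuous form which belongs to $W^{1/p,p}$ for all $1<p<\infty$ and for which maximal regularity fails. For $p=2$ this gives a negative answer to all three parts of Problem 10.2 of Arendt, Dier and Fackler \cite{ADF}. It also shows that the additional integral condition in \cite{AO} cannot be omitted.

The proof of the first result has two ingredients. For the first order equation we bound the $2$-variation in $V$ of the solution by its energy, and conversely we bound the error in the energy identity by a small multiple of this $2$-variation. To pass to \eqref{eq:P} we add one dimension to $H$, which turns $\A(.)x$ into a part of a first order operator. In the last section we treat two examples: an equation with Robin boundary conditions, and an equation whose damping has complex coefficients.

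\section{Preliminaries}

The Hilbert spaces $V\hookrightarrow H\hookrightarrow V'$ are complex and separable, $V'$ is the antidual of $V$, and $\langle.,.\rangle$ is the duality which extends the scalar product $(.\mid.)_H$. Let $J=[a,b]$. By a \emph{form} on $J$ we mean a map $\frb\colon J\times V\times V\to\C$ which is measurable in $t$, sesquilinear, and satisfies $\abs{\frb(t,x,y)}\le M\norm x_V\norm y_V$. It is \emph{coercive} if $\Re\frb(t,x,x)\ge\alpha\norm x_V^2$ with $\alpha>0$ independent of $t$. We write $\langle\B(t)x,y\rangle=\frb(t,x,y)$ and denote by $B(t)$ the part of $\B(t)$ in $H$. The same convention applies to other letters.

We recall Lions' theorem \cite{Li}. If $\frb$ is coercive, $x\in H$ and $f\in L^2(J;V')$, then
\begin{equation}\label{eq:first}
\dot v(t)+\B(t)v(t)=f(t)\quad t\text{-a.e.},\qquad v(a)=x
\end{equation}
has a unique solution in $L^2(J;V)\cap H^1(J;V')\hookrightarrow C(J;H)$, and
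\begin{equation}\label{eq:lions}
\norm v_{C(J;H)}+\norm v_{L^2(J;V)}\le C_\alpha\big[\norm x_H+\norm f_{L^2(J;V')}\big].
\end{equation}
We call $v$ \emph{the solution} of \eqref{eq:first}. We also use the Banach space
\[
Z(J):=H^1(J;H)\cap L^\infty(J;V).
\]
By weak compactness, the $H$-continuous representative of $v\in Z(J)$ satisfies $v(t)\in V$ and $\norm{v(t)}_V\le\norm v_{L^\infty(J;V)}$ for every $t\in J$.

Let $X$ be a Banach space and $I$ a bounded interval. The $p$-variation of $F\colon I\to X$ is
\[
\var_p(F;I):=\sup\Big(\sum_i\norm{F(t_i)-F(t_{i-1})}^p\Big)^{1/p},
\]
with the supremum over finite increasing sequences in $I$. Its $p$-th power is superadditive over intervals with disjoint interiors.

A \emph{step function} $G\colon I\to X$ is constant on each member of a finite partition of $I$ into intervals, single points being allowed. If $c_1,\dots,c_m$ are its values on the coarsest such partition, we put $[G]:=(\sum_k\norm{c_k}^2)^{1/2}$. The space $U^2(I;X)$ consists of all sums $F=\sum_nG_n$ of step functions with $\sum_n[G_n]<\infty$, and $\norm F_{U^2(I)}$ is the infimum of $\sum_n[G_n]$ over these representations. This norm dominates the supremum norm, and absolutely convergent series converge in it. Apart from normalizations at the jumps, this is the space of Koch and Tataru \cite{KT}; see also \cite{HHK}. The next three lemmas are variants of known facts about it, and the last two go back in substance to Young \cite{Yo}. We prove the versions that we need.

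\begin{lemma}\label{lem:U}
Let $F\in U^2(I;X)$.
\begin{enumerate}[label={\rm\alph*)}]
\item $F$ is continuous outside a countable set. For every $\eps>0$ there are a finite partition of $I$ into intervals $I_j$ and vectors $c_j\in X$ with $\norm{F-c_j}_{U^2(I_j)}<\eps$.
\item If $\pi\colon I'\to I$ is non-decreasing, then $\norm{F\circ\pi}_{U^2(I')}\le\norm F_{U^2(I)}$.
\item If $\beta$ is a bounded bilinear map on $X\times Y$ and $\tilde F\in U^2(I;Y)$, then $\norm{\beta(F,\tilde F)}_{U^2}\le\norm\beta\norm F_{U^2}\norm{\tilde F}_{U^2}$.
\item If the values of $F$ are invertible operators with uniformly bounded inverses, then $F(.)^{-1}$ belongs to $U^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial sums of $\sum_nG_n$ are step functions and the tails tend to zero in $U^2$, which gives a). For step functions we have $[G\circ\pi]\le[G]$ and $[\beta(G,\tilde G)]\le\norm\beta[G][\tilde G]$, whence b) and c). For d), use a) and fix $r\in I_j$. Then $\norm{F-F(r)}_{U^2(I_j)}<2\eps$. If $2\eps\sup_t\norm{F(t)^{-1}}<1$, the Neumann series for $F^{-1}$ around $F(r)$ converges in $U^2(I_j)$ by c). Extend these finitely many pieces by zero and add them.
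\end{proof}

\begin{lemma}\label{lem:dini}
If $F\colon J\to X$ satisfies \eqref{eq:clock} and \eqref{eq:dini} with non-decreasing functions $\sigma\colon J\to\R$ and $\omega\colon[0,\infty)\to[0,\infty)$, then $F\in U^2(J;X)$.
\end{lemma}

\begin{proof}
For $n\ge0$ the non-empty sets among $\sigma^{-1}([j2^{-n},(j+1)2^{-n}))$, $j\in\mathbb Z$, partition $J$ into at most $C2^n$ intervals. On each of them let $F_n$ be constant and equal to one of the values taken there by $F$. Then
\[
\sup_J\norm{F-F_n}\le\omega(2^{-n}),\qquad[F_{n+1}-F_n]\le(C2^{n+1})^{1/2}\omega(2^{-n}).
\]
By \eqref{eq:dini} we have $\sum_n2^{n/2}\omega(2^{-n})<\infty$. Hence $F=F_0+\sum_n(F_{n+1}-F_n)\in U^2(J;X)$.
\end{proof}

If $\var_p(F;J)<\infty$ with $1\le p<2$, the lemma applies with $\omega(r)=r^{1/p}$ and $\sigma(t)=\var_p(F;[a,t])^p$. It also applies to continuous $F\in H^\gamma(J;X)$, $1/2<\gamma<1$. Indeed, the Sobolev embedding gives
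\[
\norm{F(t)-F(s)}\le C(t-s)^{\gamma-1/2}\abs F_{H^\gamma(s,t)}
\]
with the Gagliardo seminorm on the right, so we may take $\omega(r)=Cr^\gamma$ and $\sigma(t)=t+\abs F^2_{H^\gamma(a,t)}$.

Given $a=t_0<\dots<t_N=b$, a \emph{grid function} is a function which is constant on each of the grid intervals $[t_0,t_1),\dots,[t_{N-2},t_{N-1}),[t_{N-1},t_N]$. Its jumps are denoted by $\Delta F(t):=F(t)-F(t-)$.

\begin{lemma}\label{lem:sum}
Let $F\colon J\to X$ be a grid function with $\norm{F-c}_{U^2(J)}<\eps$ for some $c\in X$. To each compact interval $I\subset J$ one can assign $\kappa(I)\ge0$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sum_i\kappa(I_i)^2\le4\eps^2$ whenever the $I_i$ have disjoint interiors;
\item for $s\le t$ in $I$ we have $\norm{F(t)-F(s)}\le\kappa(I)$, and
\[
\Big|\sum_{\tau\in(s,t]}\phi(\tau)\big(\Delta F(\tau)\big)\Big|\le\kappa(I)\Big[\sup_I\norm\phi+\var_2(\phi;I)\Big]
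\]
for every $\phi\colon I\to X^*$ of finite $2$-variation.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F-c=\sum_nG_n$ with $\sum_n[G_n]<\eps$. After composing with the map which sends each grid interval to its left endpoint, we may assume that all $G_n$ are grid functions. Fix $n$. Let $c_1,\dots,c_m$ be the successive values of $G_n$ and $p_1<\dots<p_{m-1}$ its jump points. The measure
\[
\nu_n:=\sum_{k=1}^{m-1}\big(\norm{c_k}^2+\norm{c_{k+1}}^2\big)\delta_{p_k}
\]
has mass at most $2[G_n]^2$. If $p_j,\dots,p_l$ are the jump points in $(s,t]$, then
\[
\sum_{k=j}^l\phi(p_k)(c_{k+1}-c_k)=\phi(p_l)c_{l+1}-\phi(p_j)c_j-\sum_{k=j+1}^l\big(\phi(p_k)-\phi(p_{k-1})\big)c_k .
\]
By the Cauchy--Schwarz inequality, the modulus of this expression is at most
\[
\big(2\nu_n((s,t])\big)^{1/2}\Big[\sup_I\norm\phi+\var_2(\phi;I)\Big].
\]
Define $\kappa([s,t]):=\sum_n(2\nu_n((s,t]))^{1/2}$. Summation over $n$ gives the second estimate in (ii), and constant $\phi$ give the first. Assertion (i) follows from Minkowski's inequality.
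\end{proof}

Finally we state the result of \cite{AO} which we use. Let $H^{1/2}_*(J;X)$ be the set of $F\in L^2(J;X)$ such that
\[
\int_J\int_J\frac{\norm{F(t)-F(s)}^2}{\abs{t-s}^2}\d s\d t<\infty
\]
and such that for every $\eps>0$ there is a subdivision $a=s_0<\dots<s_n=b$ with
\begin{equation}\label{eq:AO}
\sup_{t\in(s_{i-1},s_i)}\int_{s_{i-1}}^{s_i}\frac{\norm{F(t)-F(s)}^2}{\abs{t-s}}\d s<\eps\qquad(i=1,\dots,n).
\end{equation}
A coercive form $\frb$ has the \emph{uniform square root property} if $D(B(t)^{1/2})=V$ and $\norm{B(t)^{1/2}x}_H$ is equivalent to $\norm x_V$, uniformly in $t$.

\begin{theorem}[{\cite[Theorem 2.2 and Proposition 4.5]{AO}}]\label{thm:AO}
Let $\frb$ be coercive with the uniform square root property, and let $\B\in H^{1/2}_*(J;\L(V,V'))$. For $x\in V$ and $f\in L^2(J;H)$ the solution of \eqref{eq:first} belongs to $Z(J)$, and $\norm v_{Z(J)}\le C[\norm x_V+\norm f_{L^2(J;H)}]$.
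\end{theorem}

\section{Maximal Regularity for the First Order Equation}

Let $\frb$ be a coercive form on $J=[a,b]$. We call a symmetric coercive form $\fq$ a \emph{symmetrizer} of $\frb$ if, for all $t\in J$, we have $D(Q(t))=D(B(t))$ and
\begin{equation}\label{eq:sym}
\norm{Q(t)x}_H\le M\norm{B(t)x}_H,\qquad\Re(B(t)x\mid Q(t)x)_H\ge\alpha\norm{B(t)x}_H^2
\end{equation}
on this domain. We may use the same constants $M$ and $\alpha>0$ here as for the two forms. A symmetric form is its own symmetrizer. Non-symmetric examples appear in Sections \ref{sec:wave} and \ref{sec:appl}. Variations of solutions are always measured in the norm of $V$.

\begin{theorem}\label{thm:first}
Suppose that $\frb$ has a symmetrizer $\fq$ and that $\B,\Q\in U^2(J;\L(V,V'))$. For $x\in V$ and $f\in L^2(J;H)$ the solution $v$ of \eqref{eq:first} belongs to $H^1(J;H)\cap C(J;V)$, and
\begin{equation}\label{eq:est}
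\norm{\dot v}_{L^2(J;H)}+\sup_J\norm v_V+\var_2(v;J)\le C\big[\norm x_V+\norm f_{L^2(J;H)}\big]
\end{equation}
with $C$ independent of $x$ and $f$.
\end{theorem}

For symmetric forms of bounded variation, $v\in H^1(J;H)\cap C(J;V)$ is Dier's theorem \cite{Di}. Like El-Mennaoui and Laasri \cite{EL} and Fackler \cite{Fa2}, we approximate by piecewise autonomous problems. The new step is the following a priori estimate, which does not involve the total variation.

\begin{lemma}\label{lem:apriori}
There are $\eps_0\in(0,1]$ and $C$, depending only on $\alpha$ and $M$, with the following property. If $\fq$ is a symmetrizer of $\frb$, if $\B$ and $\Q$ are grid functions, and if $\norm{\Q-c}_{U^2(J)}<\eps_0$ for some $c\in\L(V,V')$, then \eqref{eq:est} holds.
\end{lemma}

\begin{proof}
On a grid interval $B$ and $Q$ are constant, and $Q$ is self-adjoint with $D(Q^{1/2})=V$. By the spectral theorem, $t\mapsto e^{-tQ}y$ lies in $H^1(H)\cap L^2(D(Q))$ for $y\in V$. Moreover, each function $v$ in this space is continuous in $V$ and satisfies $\frac{\mathrm d}{\mathrm dt}\fq(v,v)=2\Re(Qv\mid\dot v)_H$. Since $-B$ generates a holomorphic semigroup, solutions with initial value zero and right-hand side in $L^2(H)$ lie in $H^1(H)\cap L^2(D(B))$ by de Simon's theorem \cite{dS}. As $D(B)=D(Q)$ with equivalent norms, subtracting $e^{-tQ}y$ extends this to all initial values $y\in V$.

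Going through the grid intervals in order, we find $v\in H^1(J;H)\cap C(J;V)$, $Qv\in L^2(J;H)$ and, for $s\le t$,
\begin{multline}\label{eq:energy}
\fq(t,v(t),v(t))-\fq(s,v(s),v(s))\\
=2\Re\int_s^t(Qv\mid\dot v)_H\d\tau+\sum_{\tau\in(s,t]}\langle\Delta\Q(\tau)v(\tau),v(\tau)\rangle .
\end{multline}
Let $\kappa$ be given by Lemma \ref{lem:sum} for $F=\Q$, and put
\[
m:=\sup_J\norm v_V,\quad W(I):=\var_2(v;I),\quad E(I):=\int_I\big(\norm{\dot v}_H^2+\norm{Qv}_H^2\big)\d\tau .
\]

\medskip\noindent\emph{1- Estimate of the $2$-variation.}
Let $I=[s,t]\subset J$ with $s<t$. Choose $r\in I$ such that $y:=v(r)\in D(Q(r))$ and
\begin{equation}\label{eq:choice}
(t-s)\norm{Q(r)y}_H^2\le\int_I\norm{Qv}_H^2\d\tau .
\end{equation}
Set $w:=v-y$ and, for $\tau\in I$,
\begin{align*}
\Phi(\tau)&:=\fq(\tau,w(\tau),w(\tau))+2\Re\langle(\Q(\tau)-\Q(r))y,w(\tau)\rangle\\
&\phantom{:}=\fq(\tau,v(\tau),v(\tau))-\fq(\tau,y,y)-2\Re(Q(r)y\mid w(\tau))_H .
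\end{align*}
Then $\Phi(r)=0$. With $I':=(\min\{r,\tau\},\max\{r,\tau\}]$, the second expression and \eqref{eq:energy} give
\[
\pm\Phi(\tau)=2\Re\int_{I'}(Qv-Q(r)y\mid\dot v)_H\d\theta+\sum_{\theta\in I'}\phi(\theta)\big(\Delta\Q(\theta)\big),
\]
where $\phi(\theta)$ is the functional $R\mapsto\langle Rv(\theta),v(\theta)\rangle-\langle Ry,y\rangle$ on $\L(V,V')$. By \eqref{eq:choice}, the integral term has modulus at most
\[
4\norm{Qv}_{L^2(I;H)}\norm{\dot v}_{L^2(I;H)}\le2E(I).
\]

If $I$ lies in one grid interval, it follows that $\alpha\norm{w(\tau)}_V^2\le2E(I)$, and therefore $\alpha\norm{v(t)-v(s)}_V^2\le8E(I)$. By continuity this remains true in the closure of the grid interval. Hence $W(J)<\infty$.

Now let $I$ be arbitrary. We have $\phi(r)=0$ and $\norm{\phi(\theta)-\phi(\theta')}\le2m\norm{v(\theta)-v(\theta')}_V$. By Lemma \ref{lem:sum} the sum over the jumps is bounded by $4\kappa(I)mW(I)$. In addition,
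\[
\abs{\langle(\Q(\tau)-\Q(r))y,w(\tau)\rangle}\le\kappa(I)mW(I).
\]
The first expression for $\Phi$ thus yields $\alpha\norm{w(\tau)}_V^2\le2E(I)+6\kappa(I)mW(I)$. Taking $\tau=s$ and $\tau=t$, we obtain
\[
\alpha\norm{v(t)-v(s)}_V^2\le8E(I)+24\kappa(I)mW(I).
\]
We sum this over the intervals $I_i$ of an arbitrary subdivision of $J$. Since $\sum_i\kappa(I_i)^2\le4\eps_0^2$ and $\sum_iW(I_i)^2\le W(J)^2$, we get
\[
\alpha W(J)^2\le8E(J)+48\eps_0mW(J).
\]
As $W(J)$ is finite and $\eps_0\le1$, this implies
\begin{equation}\label{eq:W}
W(J)^2\le C_1\big(E(J)+m^2\big),\qquad C_1=C_1(\alpha).
\end{equation}

\medskip\noindent\emph{2- Estimate of the energy.}
From $\dot v=f-Bv$ and \eqref{eq:sym} we have
\[
2\Re(Qv\mid\dot v)_H\le-\alpha\norm{Bv}_H^2+\tfrac{M^2}\alpha\norm f_H^2 .
\]
We insert this in \eqref{eq:energy} with $s=a$ and apply Lemma \ref{lem:sum} to the functionals $R\mapsto\langle Rv(\tau),v(\tau)\rangle$. For every $t\in J$ this gives
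\[
\alpha\norm{v(t)}_V^2+\alpha\int_a^t\norm{Bv}_H^2\d\tau\le M\norm x_V^2+\tfrac{M^2}\alpha\norm f_{L^2(J;H)}^2+2\eps_0\big(m^2+2mW(J)\big).
\]
Also $E(J)\le(2+M^2)\norm{Bv}^2_{L^2(J;H)}+2\norm f^2_{L^2(J;H)}$. Together with \eqref{eq:W} we arrive at
\[
m^2+E(J)\le C_2\big[\norm x_V^2+\norm f_{L^2(J;H)}^2\big]+C_2\eps_0\big(m^2+E(J)\big)
\]
with $C_2=C_2(\alpha,M)\ge1$. Choose $\eps_0:=1/(2C_2)$. Then the last term can be absorbed, and \eqref{eq:W} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By Lemma \ref{lem:U} a), we can subdivide $J$ into finitely many intervals in whose interiors $\Q$ differs from a constant by less than $\eps_0$ in the $U^2$-norm. It suffices to treat one such interval, because the final value on it lies in $V$ and serves as the next initial value. We therefore assume that $\norm{\Q-c}_{U^2((a,b))}<\eps_0$.

Let $\pi_n$ send each interval of the uniform grid with $n$ intervals to its midpoint. By Lemma \ref{lem:U} b), Lemma \ref{lem:apriori} applies to $\B_n:=\B\circ\pi_n$ and $\Q\circ\pi_n$. So the corresponding solutions $v_n$ satisfy \eqref{eq:est} uniformly in $n$. The difference $v_n-v$ solves the equation for $\B_n$ with initial value zero and right-hand side $(\B-\B_n)v$. This tends to zero in $L^2(J;V')$ by Lemma \ref{lem:U} a) and dominated convergence. By \eqref{eq:lions}, $v_n\to v$ in $C(J;H)$.

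Consequently $\dot v_n\rightharpoonup\dot v$ in $L^2(J;H)$ and $v_n(t)\rightharpoonup v(t)$ in $V$ for every $t$. Weak lower semicontinuity of norms gives \eqref{eq:est} for $v$. Having finite $2$-variation, $v$ has one-sided limits in $V$ everywhere. They coincide with the values of $v$, since $v$ is continuous in $H$. Thus $v\in C(J;V)$.
\end{proof}

\section{Maximal Regularity for the Second Order Equation}\label{sec:wave}

Let $\fra=\fra_1+\fra_2$ and $\frb=\frb_1+\frb_2$ be sums of forms on $[0,T]$, where $\frb_1$ is coercive and
\begin{equation}\label{eq:lower}
\abs{\fra_2(t,x,y)}+\abs{\frb_2(t,x,y)}\le M\norm x_V\norm y_H\qquad(x,y\in V,\ t\in[0,T]).
\end{equation}
We suppose that there is a subdivision $0=\tau_0<\dots<\tau_n=T$ such that on each $J=[\tau_{i-1},\tau_i]$, possibly after changing the forms at the endpoints of $J$, one of the following conditions holds.
\begin{enumerate}
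\item[(U)] $\frb_1$ has a symmetrizer $\fq$, both $\B_1$ and $\Q$ belong to $U^2(J;\L(V,V'))$, and $\A_1(.)x\in U^2(J;V')$ for every $x\in V$.
\item[(S)] $\frb_1$ has the uniform square root property, $\B_1\in H^{1/2}_*(J;\L(V,V'))$, and $\A_1(.)x\in H^{1/2}_*(J;V')$ for every $x\in V$.
\end{enumerate}
Neither symmetry nor coercivity is required of $\fra_1$.

\begin{theorem}\label{thm:main}
Under these assumptions, for all $u_0,u_1\in V$ and $f\in L^2(0,T;H)$ the problem \eqref{eq:P} has a unique solution $u\in\MR(V,V,H)$. It satisfies $\dot u(t)\in V$ for all $t$, and
\[
\norm u_{\MR(V,V,H)}+\sup_{t\in[0,T]}\norm{\dot u(t)}_V\le C\big[\norm{u_0}_V+\norm{u_1}_V+\norm f_{L^2(0,T;H)}\big]
\]
with $C$ independent of the data. If {\rm(U)} holds on every subinterval, then $u\in C^1([0,T];V)$.
\end{theorem}

By Lemma \ref{lem:dini} we have the following special case.

\begin{corollary}\label{cor:main}
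Let $\frb_1$ be symmetric and coercive, and assume \eqref{eq:lower}. Suppose that $F=\B_1$ and each $F=\A_1(.)x$, $x\in V$, satisfy \eqref{eq:clock} and \eqref{eq:dini}, where $\omega$ and $\sigma$ may depend on $F$. This holds in particular if each of them has finite $p$-variation for some $p<2$. Then \eqref{eq:P} has maximal regularity in $H$, and $u\in C^1([0,T];V)$.
\end{corollary}

Theorem 4.1 of \cite{DO} is the case of (U) in which $\fra_1$ and $\frb_1$ are symmetric, coercive and Lipschitz on each subinterval. Results for \eqref{eq:P} with operators that are piecewise $H^{1/2}$ are due to Achache \cite{Ac2}. Under (S) our contribution is the reduction to Theorem \ref{thm:AO}, which needs no regularity of $\A_1$ in the operator norm. The case (U) does not use Theorem \ref{thm:AO}.

The reduction rests on the following lemma.

\begin{lemma}\label{lem:border}
Assume {\rm(U)} or {\rm(S)} on $J=[a,b]$. For each $x\in V$ the solution $s_x$ of
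\[
\dot s_x(t)+\B_1(t)s_x(t)=\A_1(t)x,\qquad s_x(a)=0
\]
belongs to $Z(J)$. Under {\rm(U)} it is also continuous in $V$.
\end{lemma}

\begin{proof}
Put $g(t):=\A_1(t)x$ and $y(t):=\B_1(t)^{-1}g(t)$. These functions are bounded in $V'$ and $V$, respectively. Let $V_+:=V\times\C$ and $H_+:=H\times\C$, and define
\[
\frb_+\big(t,(v,\xi),(w,\eta)\big):=\frb_1(t,v,w)-\xi\langle g(t),w\rangle+K\xi\bar\eta .
\]
We fix $K>0$ so large that $\frb_+$ is coercive. The function $(s_x,1)$ solves \eqref{eq:first} for $\frb_+$ with right-hand side $(0,K)\in H_+$ and initial value $(0,1)\in V_+$. It is therefore enough to check that $\frb_+$ satisfies the hypotheses of Theorem \ref{thm:first} or of Theorem \ref{thm:AO}.

The operators $R(t)(v,\xi):=(v-\xi y(t),\xi)$ and their inverses are uniformly bounded both on $V_+$ and on $H_+$. With equality of domains,
\begin{equation}\label{eq:factor}
B_+(t)=(B_1(t)\oplus K)R(t).
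\end{equation}

Assume (U). For $L>0$ define the symmetric coercive form
\[
\fq_+\big(t,(v,\xi),(w,\eta)\big):=\fq\big(t,v-\xi y(t),w-\eta y(t)\big)+L\xi\bar\eta .
\]
By Lemma \ref{lem:U} c) and d), $y\in U^2(J;V)$, and $\B_+,\Q_+\in U^2(J;\L(V_+,V_+'))$. Omitting $t$, we have $Q_+=R^*(Q\oplus L)R$, where the adjoint is taken in $H_+$. Thus $D(Q_+)=D(B_+)$ and the first inequality in \eqref{eq:sym} holds with some constant. Let $X\in D(B_+)$ and $RX=(z,\xi)$. Then
\begin{align*}
\Re(B_+X\mid Q_+X)_{H_+}&=\Re(B_1z-K\xi y\mid Qz)_H+KL\abs\xi^2\\
&\ge\alpha\norm{B_1z}_H^2-KM\norm y_H\abs\xi\norm{B_1z}_H+KL\abs\xi^2\\
&\ge\tfrac\alpha2\big(\norm{B_1z}_H^2+K^2\abs\xi^2\big)=\tfrac\alpha2\norm{B_+X}_{H_+}^2
\end{align*}
if $L$ is large enough, independently of $t$. So $\fq_+$ is a symmetrizer and Theorem \ref{thm:first} applies.

Assume (S). We have
\[
\norm{\B_+(t)-\B_+(s)}\le\norm{\B_1(t)-\B_1(s)}+\norm{g(t)-g(s)}_{V'}.
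\]
Taking a common refinement in \eqref{eq:AO} shows that $\B_+\in H^{1/2}_*$. We now use the Heinz--Kato inequality \cite{Ka}: if $N_1,N_2$ are m-accretive and a bounded operator $R$ maps $D(N_1)$ into $D(N_2)$ with $\norm{N_2RX}\le\norm{N_1X}$, then $R$ maps $D(N_1^{1/2})$ into $D(N_2^{1/2})$ and
\[
\norm{N_2^{1/2}RX}\le c\norm R^{1/2}\norm{N_1^{1/2}X}
\]
with an absolute constant $c$. By \eqref{eq:factor} this applies to $R(t)$ and, with the two operators interchanged, to $R(t)^{-1}$. Hence $D(B_+(t)^{1/2})=R(t)^{-1}V_+=V_+$, with uniformly equivalent norms. So Theorem \ref{thm:AO} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start from \cite[Theorem 3.1]{DO}. It states in particular that for coercive forms and data in $V\times H\times L^2(0,T;V')$, the problem \eqref{eq:P} has a unique solution in
\[
\MR(V,V,V'):=H^1(0,T;V)\cap H^2(0,T;V'),
\]
which depends boundedly on the data. The substitution $u=e^{\lambda t}\tilde u$ replaces $\B$ by $\B+2\lambda$ and $\A$ by $\A+\lambda\B+\lambda^2$. In our situation both are coercive for large $\lambda$, so the result applies. This proves uniqueness, and it remains to improve the regularity of this solution $u$. By \eqref{eq:lower},
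\[
\ddot u+\B_1\dot u+\A_1u=h,\qquad h:=f-\B_2\dot u-\A_2u\in L^2(0,T;H).
\]
We argue by induction over the subintervals. Let $J=[a,b]$ be one of them and suppose that $\dot u(a)\in V$.

Define $S(t)x:=s_x(t)$. By \eqref{eq:lions}, Lemma \ref{lem:border} and the closed graph theorem, $\norm{s_x}_{Z(J)}\le C\norm x_V$. In particular $\sup_t\norm{S(t)}_{\L(V)}<\infty$. We claim that for every $w\in H^1(J;V)$ the function $Sw\colon t\mapsto S(t)w(t)$ belongs to $Z(J)$ and
\begin{equation}\label{eq:S}
\norm{Sw}_{Z(J)}\le C\norm w_{H^1(J;V)},\qquad\tfrac{\mathrm d}{\mathrm dt}(Sw)+\B_1Sw=\A_1w+S\dot w .
\end{equation}
Suppose first that $w$ takes values in a finite-dimensional subspace $Y$ of $V$. The restriction of $S$ to $Y$ lies in $H^1(J;\L(Y,H))$, and the identity follows from the product rule. For almost every $t$,
\[
\norm{\dot S(t)w(t)}_H\le\norm{\dot S(t)w(a)}_H+\int_J\norm{\dot S(t)\dot w(r)}_H\d r .
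\]
Minkowski's inequality and the bound for $s_x$ give
\[
\norm{\dot Sw}_{L^2(J;H)}\le C\Big[\norm{w(a)}_V+\int_J\norm{\dot w(r)}_V\d r\Big]
\]
with $C$ independent of $Y$. Together with the uniform bound for $S(t)$ this proves \eqref{eq:S} for such $w$. These functions are dense in $H^1(J;V)$, and the claim follows.

Now put $v:=\dot u+Su\in L^2(J;V)\cap H^1(J;V')$. By \eqref{eq:S} the terms $\A_1u$ cancel, and
\[
\dot v+\B_1v=h+S\dot u\in L^2(J;H),\qquad v(a)=\dot u(a)\in V .
\]
Theorem \ref{thm:first} or Theorem \ref{thm:AO} gives $v\in Z(J)$. Hence $\dot u=v-Su\in Z(J)$ and
\[
\norm{\dot u}_{Z(J)}\le C\big[\norm{\dot u(a)}_V+\norm f_{L^2(J;H)}+\norm u_{H^1(J;V)}\big].
\]
In particular $\dot u(b)\in V$, so the induction continues. The last term is controlled by the estimate in $\MR(V,V,V')$, and we obtain the asserted bound. Under (U), $v$ is continuous in $V$ and $S$ is strongly continuous on $V$. Therefore $\dot u\in C(J;V)$.
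\end{proof}

\section{Optimality}

In this section we construct solutions which lie in $\MR(V,V,V')$ but not in $H^2(0,1;H)$, although $u_0,u_1\in V$ and $f\in L^2(0,1;H)$. By uniqueness in $\MR(V,V,V')$, such a solution rules out maximal regularity in $H$. The examples are abstract forms and are not given by differential operators. We begin with the converse of Corollary \ref{cor:main}.

\begin{theorem}\label{thm:sharp}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing with $\omega(0)=0$, and suppose that \eqref{eq:dini} fails. Then there are spaces $V\hookrightarrow H$ and a symmetric coercive form $\frc$ on $[0,1]$ with the following properties.
\begin{enumerate}[label={\rm\alph*)}]
\item The operator of $\frc$ satisfies \eqref{eq:clock} in $\L(V,V')$ with a continuous non-decreasing function $\sigma$.
\item If one of the forms $\fra,\frb$ is $\frc$ and the other is the scalar product of $V$, then \eqref{eq:P} does not have maximal regularity in $H$.
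\end{enumerate}
\end{theorem}

We use an unbounded function whose $L^2$-modulus of continuity is $O(\omega)$. The existence of such functions is classical, see Ul'yanov \cite{Ul}. We move the singularity of this function across the spectrum so that it meets the spectral value $\lambda$ at time $1/\lambda$.

\begin{proof}
\emph{1- The profile.} Replacing $\omega$ by $\min\{\omega,\omega(1)\}$, we may assume that $\omega$ is constant on $[1,\infty)$. Then $\mu:=-\omega''$ is a positive measure on $(0,1]$, and
\[
\omega(h)=\int\min\{h,r\}\d\mu(r),\qquad4\int r^{1/2}\d\mu(r)=\int_0^\infty\frac{\omega(h)}{h^{3/2}}\d h=\infty .
\]
Put $k_r(s):=r^{1/2}(1-\abs s/r)_+$ and $k:=\int k_r\d\mu(r)$. The function $k\ge0$ is even, it is non-increasing on $(0,\infty)$, and $k(s)\to\infty$ as $s\to0$. In $L^2(\R)$ we have $\norm{k_r}_2\le r$ and $\norm{k_r'}_2=\sqrt2$. By Minkowski's inequality,
\begin{equation}\label{eq:k}
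\norm k_2\le\omega(1),\qquad\norm{k(.+h)-k}_2\le2\omega(h)\quad(h\ge0).
\end{equation}

\medskip\noindent\emph{2- An inhomogeneous equation.}
For $n\ge1$ choose $L_n\ge1$ with $k(1/L_n)\ge8^n$. On $H_0:=L^2(\{1,2,\dots\}\times(0,1))$ let $\Lambda$ be multiplication by $\lambda(n,x):=e^{L_nx}$, and let $V_0:=D(\Lambda^{1/2})$ with norm $\norm{\Lambda^{1/2}.}_{H_0}$. Define
\begin{gather*}
\sigma_n(t):=\max\{0,1+L_n^{-1}\log t\},\qquad\sigma:=\sum_{n\ge1}2^{-n}\sigma_n,\\
g(t)(n,x):=8^{-n}\lambda(n,x)^{1/2}\,k\big(\sigma_n(t)-1+x\big),
\end{gather*}
with $\sigma_n(0)=0$. Then $\sigma$ is continuous and non-decreasing on $[0,1]$, and $g$ is bounded in $V_0'$. Concavity gives $\omega(2^nr)\le2^n\omega(r)$. Hence \eqref{eq:k} implies, for $s\le t$,
\begin{equation}\label{eq:g}
\norm{g(t)-g(s)}_{V_0'}\le2\sum_{n\ge1}8^{-n}\omega\big(2^n(\sigma(t)-\sigma(s))\big)\le\omega\big(\sigma(t)-\sigma(s)\big).
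\end{equation}

Let $v$ be the solution of $\dot v+\Lambda v=g$, $v(0)=0$. We claim that $\dot v\notin L^2(0,1;H_0)$. Suppose the contrary. Then for almost every $(n,x)$ the function $\varphi:=v(.)(n,x)$ lies in $H^1(0,1)$, vanishes at $0$, and satisfies $\dot\varphi+\lambda\varphi=g(.)(n,x)$ with $\lambda=\lambda(n,x)$. On $[0,1/\lambda]$ we have $\abs\varphi\le\lambda^{-1/2}\norm{\dot\varphi}_2$, and so
\[
\int_0^{1/\lambda}g(t)(n,x)\d t\le2\lambda^{-1/2}\norm{\dot\varphi}_2 .
\]
For $1/(e\lambda)\le t<1/\lambda$ we have
\[
\sigma_n(t)-1+x=\max\{x-1,L_n^{-1}\log(\lambda t)\}\in[-1/L_n,0),
\]
whence $g(t)(n,x)\ge\lambda^{1/2}$. Since $g\ge0$, the integral is at least $\frac12\lambda^{-1/2}$. Thus $\norm{\dot\varphi}_2\ge\frac14$ for almost every $(n,x)$. Squaring, integrating in $x$ and summing over $n$, we reach a contradiction.

\medskip\noindent\emph{3- The form.}
Let $V:=V_0\times\C$, $H:=H_0\times\C$ and
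\[
\frc\big(t,(y,\xi),(w,\eta)\big):=(y\mid w)_{V_0}-\xi\langle g(t),w\rangle-\bar\eta\,\overline{\langle g(t),y\rangle}+K\xi\bar\eta .
\]
This form is symmetric, it is coercive for large $K$, and a) follows from \eqref{eq:g}. Define $z$ by $\dot z+z=v$, $z(0)=0$. Then $z\in H^1(0,1;V_0)\cap H^2(0,1;V_0')$, $\dot z(0)=0$, $\ddot z\notin L^2(0,1;H_0)$, and
\[
\ddot z+\Lambda\dot z+\Lambda z-g=-\dot z .
\]
If $\fra=\frc$, then $u(t):=(z(t),1)$ solves \eqref{eq:P} with $f=(-\dot z,K-\overline{\langle g,z\rangle})$. If $\frb=\frc$, then $u(t):=(z(t),t)$ solves it with $f=(-\dot z,K+t-\overline{\langle g,\dot z\rangle})$. In both cases $f\in L^2(0,1;H)$ and $u(0),\dot u(0)\in V$, but $\ddot u\notin L^2(0,1;H)$.
\end{proof}

\begin{remark}
Let $\omega(r)=r^{1/2}\abs{\log r}^{-\gamma}$ for small $r$, and let $\frb$ be symmetric and coercive. Condition \eqref{eq:clock} with arbitrary $\sigma$ ensures maximal regularity exactly when $\gamma>1$. For $\sigma(t)=t$, condition (S) holds as soon as $\gamma>1/2$. Thus maximal regularity can be destroyed by a continuous monotone change of the time variable in the forms. Condition (U) is stable under such changes by Lemma \ref{lem:U} b).
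\end{remark}

Next we show that \eqref{eq:AO} cannot be dropped from (S) or from Theorem \ref{thm:AO}.

\begin{theorem}\label{thm:half}
There are spaces $V\hookrightarrow H$ and a symmetric coercive form $\frb$ on $[0,1]$ such that $\B\in C([0,1];\L(V,V'))$,
\begin{equation}\label{eq:crit}
\int_0^1\int_0^1\frac{\norm{\B(t)-\B(s)}^p_{\L(V,V')}}{\abs{t-s}^2}\d s\d t<\infty\qquad\text{for all }1<p<\infty,
\end{equation}
and the following holds. For some $f\in L^2(0,1;H)$ the solution of \eqref{eq:first} with initial value zero is not in $H^1(0,1;H)$. Moreover, \eqref{eq:P} with $\fra=\frb$ does not have maximal regularity in $H$.
\end{theorem}

Symmetric counterexamples were known in the Besov spaces $B^{1/2}_{p,q}$ with $q>2$, see \cite[Section 10]{ADF}. From Fackler \cite{Fa1} we take the idea of prescribing the solution and fitting the form to it. His solution oscillates rapidly. Ours becomes unbounded in $V$ at a single time, while its direction changes slowly.

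\begin{proof}
\emph{1- The trajectory.} Let $L_n:=e^{\sqrt n}$, and cover $[0,\infty)$ by adjacent intervals $J_n=[\tau_n-L_n,\tau_n+L_n]$, $n\ge1$, with $\tau_1=L_1$. Put $\lambda_0:=1$ and $\lambda_n:=e^{\tau_n}$. Let $H:=\ell^2$ with basis $(e_n)_{n\ge0}$, let $\Lambda e_n:=\lambda_ne_n$, and let $V:=D(\Lambda^{1/2})$ with norm $\norm{\Lambda^{1/2}.}_H$. For $\theta>0$ set
\[
P_n(\theta):=(L_n-\abs{\log\theta})_+,\qquad Y_n(\theta):=\int_0^\infty e^{-s}P_n(\theta+s)\d s .
\]
Then $Y_n-Y_n'=P_n$, $0\le Y_n\le L_n$, and $Y_n(\theta)=0$ for $\theta\ge e^{L_n}$. Restricting the integral to $1\le\theta+s\le2$ shows that
\begin{equation}\label{eq:Ylow}
Y_n(\theta)\ge cL_n\qquad(0<\theta\le1)
\end{equation}
with an absolute constant $c>0$. Since $\abs{P_n'(\theta)}\le1/\theta$ and $\theta+s\ge2\sqrt{\theta s}$, we also have
\begin{equation}\label{eq:Yder}
\theta\abs{Y_n'(\theta)}\le\int_0^\infty\frac{\theta e^{-s}}{\theta+s}\d s\le\min\{1,\theta^{1/2}\}.
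\end{equation}
For $0\le t<1$ and a constant $K>0$ define the real vectors
\[
z(t):=Ke_0+\sum_{n\ge1}Y_n(\lambda_n(1-t))e_n,\qquad\rho(t):=\sum_{n\ge1}P_n(\lambda_n(1-t))e_n .
\]
On compact subintervals of $[0,1)$ these sums are finite, and
\begin{equation}\label{eq:z}
\Lambda^{-1}\dot z+z=\rho+Ke_0 .
\end{equation}

We also use the variable $\tau=-\log(1-t)$, so that $\lambda_m(1-t)=e^{\tau_m-\tau}$. For $\tau\in J_n$, the coordinates of $z$ with index $m>n$ vanish, and so do those of $\rho$ with $m\ne n$. By \eqref{eq:Ylow},
\begin{equation}\label{eq:ratio}
\norm\rho_H\le L_n\le\delta_n\norm z_H\quad(\tau\in J_n),\qquad\delta_n:=L_n\Big(K^2+c^2\sum_{m<n}L_m^2\Big)^{-1/2}.
\end{equation}
Since $L_{n+1}/L_n\to1$, we have $L_n^{-2}\sum_{m<n}L_m^2\to\infty$. Hence $\delta_n\to0$, and we can fix $K$ such that $\delta_n\le1/6$ for all $n$. For $\tau\in J_n$ and $m<n$ we have $\tau-\tau_m\ge n-m$. So \eqref{eq:Yder} gives, almost everywhere on $J_n$,
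\begin{equation}\label{eq:slow}
\norm{\partial_\tau\rho}_H\le1,\qquad\norm{\partial_\tau z}_H^2\le1+\sum_{m<n}e^{\tau_m-\tau}\le2 .
\end{equation}

\medskip\noindent\emph{2- The form.}
Write $(x\otimes y)w:=(w\mid y)_Hx$ and define
\[
R(t):=-\frac{\rho\otimes z+z\otimes\rho}{\norm z_H^2}+\frac{(\rho\mid z)_H}{\norm z_H^4}\,z\otimes z\quad(t<1),\qquad R(1):=0 .
\]
These operators are self-adjoint and $Rz=-\rho$. By \eqref{eq:ratio}, $\norm R\le3\delta_n\le1/2$ for $\tau\in J_n$. In particular $R$ is norm continuous on $[0,1]$. The form
\[
\frb(t,x,y):=\big((I+R(t))\Lambda^{1/2}x\mid\Lambda^{1/2}y\big)_H
\]
is symmetric and coercive, and $\norm{\B(t)-\B(s)}_{\L(V,V')}=\norm{R(t)-R(s)}_{\L(H)}$.

As a function of $\tau$, $R$ is locally Lipschitz. Differentiating its definition and using \eqref{eq:ratio} and \eqref{eq:slow}, we obtain on $J_n$
\[
\norm{\partial_\tau R}\le C\,\frac{\norm{\partial_\tau z}_H+\norm{\partial_\tau\rho}_H}{\norm z_H}\le\frac{C}{L_n}.
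\]
Therefore $N_p:=\int_0^\infty\norm{\partial_\tau R}^p\d\tau\le2C^p\sum_nL_n^{1-p}<\infty$ for $p>1$. By H\"older's inequality, the increments of $R$ of step $h$ in the variable $\tau$ have $L^p(0,\infty)$-norm at most $hN_p^{1/p}$. For $s<t$ substitute $1-s=e^{-\tau}$ and $1-t=e^{-\tau-h}$. This bounds the integral in \eqref{eq:crit} by
\[
2N_p\int_0^\infty\frac{h^pe^{-h}}{(1-e^{-h})^2}\d h<\infty .
\]

\medskip\noindent\emph{3- Failure of maximal regularity.}
Let $v:=\Lambda^{-1/2}z$. By \eqref{eq:z} and $Rz=-\rho$, we have on $[0,1)$
\[
\dot v+\B v=\Lambda^{1/2}(\Lambda^{-1}\dot z+z+Rz)=Ke_0 .
\]
For $\tau\in J_n$ we have $\norm v_V=\norm z_H\le K+\sum_{m\le n}L_m\le C(1+\tau)$. Hence $v\in L^2(0,1;V)$, and the equation gives $v\in H^1(0,1;V')$. On the other hand,
\[
\int_0^1\norm{\dot v}_H^2\d t=\sum_{n\ge1}\int_0^{\lambda_n}\abs{Y_n'(\theta)}^2\d\theta\ge\sum_{n\ge1}\norm{Y_n'}_{L^2(1,e)}^2 .
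\]
On $[1,e]$ the equation $Y_n-Y_n'=P_n$ reads
\[
\log\theta-\big(L_n-Y_n(1)\big)=Y_n'(\theta)-\int_1^\theta Y_n'(s)\d s .
\]
The $L^2(1,e)$-norm of the right-hand side is at most $e\norm{Y_n'}_{L^2(1,e)}$. That of the left-hand side is at least the distance from $\log$ to the constants, which is positive and independent of $n$. So the series diverges.

The function $w(t):=tv(t)$ solves \eqref{eq:first} with initial value zero and $f:=Kte_0+v\in L^2(0,1;H)$. Since the divergence occurs at $t=1$, we have $w\notin H^1(0,1;H)$. Finally define $u$ by $\dot u+u=w$, $u(0)=0$. Then $u\in\MR(V,V,V')$, $\dot u(0)=0$ and
\[
\ddot u+\B\dot u+\B u=f-\dot u\in L^2(0,1;H),
\]
whereas $\ddot u=\dot w-\dot u\notin L^2(0,1;H)$.
\end{proof}

\section{Applications}\label{sec:appl}

We apply Theorem \ref{thm:main} to two equations in divergence form. Their coefficients are only measurable in the space variable.

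\medskip\noindent\emph{I) Robin boundary conditions with rough time dependence.}\\
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with boundary $\Gamma$, and let $H=L^2(\Omega)$, $V=H^1(\Omega)$. Let $m_1,m_2\colon[0,T]\times\Omega\to\C^{d\times d}$ and $\beta_1,\beta_2\colon[0,T]\times\Gamma\to\C$ be bounded and measurable. We assume that $m_2$ is Hermitian and uniformly positive definite and that $\beta_2$ is real. Put
\begin{align*}
\fra(t,u,v)&=\int_\Omega m_1(t,.)\nabla u\cdot\overline{\nabla v}+\int_\Gamma\beta_1(t,.)u\bar v,\\
\frb(t,u,v)&=\int_\Omega m_2(t,.)\nabla u\cdot\overline{\nabla v}+\int_\Gamma\beta_2(t,.)u\bar v .
\end{align*}
Suppose that the four coefficients, as functions of $t$ with values in $L^\infty$, have finite $p$-variation for some $p<2$. Since the trace operator is compact, $\frb_1:=\frb+\lambda(.\mid.)_H$ is coercive for large $\lambda$. Corollary \ref{cor:main} applies with $\frb_2=-\lambda(.\mid.)_H$ and $\fra_2=0$. Thus for $u_0,u_1\in H^1(\Omega)$ and $f\in L^2(0,T;L^2(\Omega))$ the problem
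\[
\left\{\begin{aligned}
&\ddot u-\operatorname{div}(m_2\nabla\dot u+m_1\nabla u)=f\quad\text{in }\Omega\\
&\nu\cdot(m_2\nabla\dot u+m_1\nabla u)+\beta_2\dot u+\beta_1u=0\quad\text{on }\Gamma\\
&u(0)=u_0,\ \dot u(0)=u_1
\end{aligned}\right.
\]
has a unique solution in $H^2(0,T;L^2(\Omega))\cap C^1([0,T];H^1(\Omega))$. For almost every $t$ the total flux has its divergence in $L^2(\Omega)$, and its normal component is defined by Green's formula.

The assumption on $m_1$ can be replaced by the following one: the functions $m_1(.,x)$ are continuous and bounded in $H^\gamma(0,T)$, uniformly in $x$, for some $\gamma\in(1/2,1)$. Indeed, by Fubini's theorem $t\mapsto m_1(t,.)\nabla u$ then lies in $H^\gamma(0,T;L^2(\Omega)^d)$ for each $u\in V$, and hence in $U^2$. An example on $\Omega=(0,1)^d$ with $T=1$ is $m_1(t,x)=\abs{t-x_1}^\delta I$, with $\delta>0$ as small as we like. With values in $L^\infty$, this coefficient is no better than $\delta$-H\"older continuous on any time interval.

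\medskip\noindent\emph{II) Damping with complex coefficients.}\\
Let $H=L^2(\R^d)$ and $V=H^1(\R^d)$, and consider the same forms without boundary terms. Let $m_1$ satisfy either of the assumptions above. We no longer suppose that $m_2$ is Hermitian. We require only that it is bounded, that $\Re(m_2\xi\cdot\bar\xi)\ge\alpha\abs\xi^2$ for $\xi\in\C^d$, and that $t\mapsto m_2(t,.)\in L^\infty$ satisfies \eqref{eq:clock} and \eqref{eq:dini}. We construct a symmetrizer for $\frb_1:=\frb+(.\mid.)_H$ from the square root. Time regularity of square roots was used for first order equations by Bardos \cite{Ba}, and holomorphic dependence on the coefficients by Fackler \cite{Fa2}.

For a bounded elliptic matrix function $m$ let $N_m:=1-\operatorname{div}m\nabla$. By the solution of the Kato problem \cite{AHLMT}, $N_m^{1/2}$ and $(N_m^*)^{1/2}$ are isomorphisms from $V$ onto $H$, with bounds depending only on $d$ and the ellipticity constants. The map
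\[
m\mapsto N_m^{-1/2}=\frac1\pi\int_0^\infty\mu^{-1/2}(\mu+N_m)^{-1}\d\mu
\]
is holomorphic with values in $\L(H)$ and locally bounded in $\L(H,V)$. It is therefore holomorphic with values in $\L(H,V)$, and $m\mapsto N_m^{1/2}$ is holomorphic with values in $\L(V,H)$. By Cauchy's estimates, the latter map is Lipschitz on the convex set of coefficients with given ellipticity constants. Since $B_1(t)=N_{m_2(t,.)}$, Lemma \ref{lem:dini} shows that the symmetric coercive form
\[
\fq(t,u,v):=\big(B_1(t)^{1/2}u\mid B_1(t)^{1/2}v\big)_H
\]
satisfies $\Q\in U^2([0,T];\L(V,V'))$.

Omitting $t$, we have $Q=(B_1^*)^{1/2}B_1^{1/2}$, so that $D(Q)=\{u\in V:B_1^{1/2}u\in V\}=D(B_1)$. For $u$ in this domain let $w:=B_1^{1/2}u$. Then $\norm{B_1u}_H$ and $\norm{Qu}_H$ are both uniformly equivalent to $\norm w_V$, and
\[
\Re(B_1u\mid Qu)_H=\Re\big(B_1^{1/2}w\mid(B_1^*)^{1/2}w\big)_H=\Re\frb_1(w,w)\ge\min\{\alpha,1\}\norm w_V^2 .
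\]
Thus (U) holds. By Theorem \ref{thm:main}, for $u_0,u_1\in H^1(\R^d)$ and $f\in L^2(0,T;L^2(\R^d))$ the Cauchy problem for
\[
\ddot u-\operatorname{div}(m_2\nabla\dot u+m_1\nabla u)=f
\]
has a unique solution in $H^2(0,T;L^2(\R^d))\cap C^1([0,T];H^1(\R^d))$.

\end{document}
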